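\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Continuity of the time derivative]{Continuity of the time derivative for the parabolic normalized $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the time derivative of a viscosity solution of the parabolic normalized $p$-Laplace equation exists everywhere and is H\"older continuous, in any dimension, when $p$ is close to $2$. We also show that in three dimensions the second spatial derivatives are locally bounded for $\frac43\le p<2$.
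\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a viscosity solution of the \textit{normalized $p$-Laplace} equation
\begin{equation}\label{eq}
\frac{\partial u}{\partial t}=|\nabla u|^{2-p}\operatorname{div}\left(|\nabla u|^{p-2}\nabla u\right),\qquad 1<p<\infty,
\end{equation}
in $\Omega_T=\Omega\times(0,T)$, where $\Omega\subset\mathbb R^n$ is open and $n\ge2$. Away from the critical points this means that
$$u_t=\Delta u+(p-2)\langle D^2u\,\nu,\nu\rangle,\qquad \nu=\frac{\nabla u}{|\nabla u|},$$
and there $u$ is smooth. At a critical point the coefficients are discontinuous, unless $p=2$. Our object is to show that $u_t$ can nevertheless be continuous across the whole critical set.

The equation occurs in tug-of-war games [MPR] and in image processing [D]. Jin and Silvestre [JS] proved that $\nabla u$ is H\"older continuous. H\o eg and Lindqvist [HL] showed that $u_t\in L^2_{\rm loc}$ for $1<p<\frac{14}5$, and asked about local boundedness. Their range was enlarged in [DPZZ], and recently Lee and Yun [LY] obtained $u_t\in L^\infty_{\rm loc}$ for all $p$. None of these estimates gives continuity of $u_t$, or even its existence at every point. For the equation $u_t=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ with $p>2$, whose diffusion vanishes at the critical points, H\"older continuity of $u_t$ is proved in [T]. Our main result concerns (\ref{eq}). The cylinders $Q_r$ and the parabolic H\"older seminorm are defined in Section \ref{prel}.

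\begin{theorem}\label{main}
Let $n\ge2$ and $0<\alpha<1$. There is $\delta=\delta(n,\alpha)>0$ with the following property. If $|p-2|<\delta$ and $u$ is a viscosity solution of \eqref{eq} in $\Omega_T$, then $u_t$ exists at every point, and
$$r^2\sup_{Q_r(X)}|u_t|+r^{2+\alpha}[u_t]_{\alpha,Q_r(X)}\le C(n,\alpha)\sup_{Q_{4r}(X)}|u|$$
whenever $Q_{4r}(X)\subset\subset\Omega_T$. In particular, $u\in C^1(\Omega_T)$.
\end{theorem}

Although $p$ is near $2$, the theorem cannot be reached through continuity of the second derivatives. For every $p>2$ there are stationary solutions with unbounded $D^2u$, see [IM]. Neither is the equation satisfied by $u_t$ a small perturbation of the Heat Equation in any usual norm. It has the drift $2(p-2)(D\nu)\nu$. For the solutions
$$u=t+f(x_1)+\epsilon x_2,\qquad \Big(1+(p-2)\frac{f'^2}{f'^2+\epsilon^2}\Big)f''=1,\quad f'(0)=0,$$
this drift has size $|p-2|/\epsilon$ in a slab of width $\epsilon$. It is not bounded in any $L^q$ with $q>1$, and it concentrates on a hyperplane as $\epsilon\to0$.

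Our method is to estimate the \emph{potential} of the drift, taken with respect to the linearized operator itself. Convex functions of $\nabla u$ give such an estimate with a logarithmic loss, as in [LY]. The decisive point is to remove the logarithm. We show that $\nu$ can fail to become straighter at smaller scales only if the gradient stays away from zero on a piece of a layer like the one above. Each such piece contributes a definite amount to the defect of the subsolution $|\nabla u|$, and the total defect is bounded.

For $p<2$ we also obtain a bound for the second derivatives. Gradient H\"older estimates with exponents strictly below the elliptic one were given in [LY].

\begin{theorem}\label{second}
Let $1<p<2$. Assume that every $p$-harmonic function $h$ in $\mathbb R^n$ with $|\nabla h(x)|\le C(1+|x|)$ is affine. Then every viscosity solution of \eqref{eq} satisfies $D^2u\in L^\infty_{\rm loc}(\Omega_T)$. The assumption holds when $n=3$ and $\frac43\le p<2$.
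\end{theorem}

The last assertion rests on the elliptic estimates of Behn, Diening and Nowak [BDN].

The number $\delta$ in Theorem \ref{main} comes from compactness and is not explicit. We do not prove continuity of $u_t$ in the whole range $1<p<\infty$. Nor do we settle the question in [HL] whether $D^2u\in L^2_{\rm loc}$ for all $p$.

\section{Preliminaries}\label{prel}

\textbf{Notation.} For $X=(x,t)$ and $Y=(y,s)$ put $d(X,Y)=\max\{|x-y|,|t-s|^{1/2}\}$. The balls of this metric are the cylinders
$$Q_r(X)=B_r(x)\times(t-r^2,t+r^2),\qquad Q_r=Q_r(0).$$
The H\"older seminorm $[\,\cdot\,]_{\alpha,Q}$ refers to $d$. In $Q_1$ we write $d_0(X)=1-d(X,0)$. Further,
$$w=|\nabla u|,\qquad W(X,r)=\sup_{Q_r(X)}w .$$
For a unit vector $e$ let $P_e=I-e\otimes e$. In the operator norm,
\begin{equation}\label{proj}
\|P_e-P_{e'}\|=|P_ee'|.
\end{equation}
To \emph{rescale at} $(X,r)$ means to replace $u$ by
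$$\frac{u(x+r\,\cdot\,,\,t+r^2\,\cdot\,)-u(X)}{rW(X,r)}.$$
This is again a solution, and it has $W(0,1)=1$. The exponent $\alpha\in(0,1)$ is fixed throughout.

\medskip
\textbf{Viscosity solutions.} We use the standard definition, as in [HL]. A continuous function $u$ is a subsolution if, whenever $\phi\in C^2$ touches $u$ from above, at the point of contact
$$\phi_t\le\Delta\phi+(p-2)\langle D^2\phi\,e,e\rangle .$$
Here $e=\nabla\phi/|\nabla\phi|$ if $\nabla\phi\neq0$, and otherwise $e$ is some vector with $|e|\le1$. It is a solution if $u$ and $-u$ are subsolutions.

\begin{lemma}\label{osclemma}
If $p\le3$ and $u$ is a solution near $\overline{Q_r(X)}$, then $\osc_{Q_r(X)}u\le C(n)\,rW(X,r)$.
\end{lemma}

\begin{proof}
Take $X=0$, $r=1$ and $|\nabla u|\le1$. The maximum of $u-2|x|^2-(4n+5)t$ over $\overline B_1\times[t_1,t_2]$ is not attained where $|x|=1$, since the value at $x=0$ is larger. By the equation it is attained at $t=t_1$. Hence $u(0,t_2)-u(0,t_1)\le C$. The same applies to $-u$.
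\end{proof}

\textbf{Regular solutions.} We call a solution \emph{regular} in a cylinder if it is smooth and has no critical points in a neighbourhood of the closure. For such a solution $|u_t-\Delta u|\le|p-2||D^2u|$. Let $q=2(n+2)$. If $|p-2|$ is smaller than a dimensional constant, the right-hand side can be absorbed in the interior $L^q$ estimate for the Heat Equation [L, Chapter VII]. Together with the Sobolev embedding this gives
\begin{equation}\label{cz}
\|D^2u\|_{L^q(Q')}+\sup_{Q'}|\nabla u|+[\nabla u]_{\frac12,Q'}+[u]_{\frac12,Q'}\le C(n,Q',Q)\sup_Q|u|,\qquad Q'\subset\subset Q.
\end{equation}
Until Section \ref{last} we assume that $|p-2|\le\frac12$ and that \eqref{cz} holds.

\medskip
\textbf{Doubling.} We say that $(X,r)$ is a \emph{doubling pair} if
$$W(X,Lr)\le L^{1+\alpha}W(X,r),$$
where $L$ is the constant in the next lemma. Since no caloric polynomial has degree $1+\alpha$, this property is inherited by all smaller scales.

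\begin{lemma}\label{doubling}
There are $L\ge4$ and $\delta>0$, depending on $n$ and $\alpha$, with the following property. If $|p-2|<\delta$, $u$ is regular in $Q_L$, and $(0,1)$ is a doubling pair, then so is $(Y,r)$ for all $Y\in Q_1$ and $0<r\le1/L$.
\end{lemma}

\begin{proof}
By rescaling and iteration it is enough to treat $L^{-2}\le r\le L^{-1}$.

First let $\xi$ be a caloric vector field in $Q_L$ with $|\xi|\le L^{1+\alpha}$ and $\sup_{Q_1}|\xi|=1$. Then $|\xi_t|+|D^2\xi|\le CL^{\alpha-1}$ in $Q_2$. Let $P(x)$ be the affine Taylor polynomial of $\xi$ at $Y\in\overline Q_1$, so that $|\xi-P|\le CL^{\alpha-1}d(\cdot,Y)^2$ in $Q_2$. Put $g(s)=\sup_{Q_s(Y)}|P|$. Since $P$ is affine, $g(Ls)\le2Lg(s)$. For large $L$ we have $\sup_{Q_1}|P|\ge\frac12$, whence $g(s)\ge cs$ for $s\le1$. Increasing $L$, we get
$$\tfrac12g(s)\le\sup_{Q_s(Y)}|\xi|\le\tfrac32g(s)\qquad(s\le1).$$
Thus $0<\sup_{Q_{Lr}(Y)}|\xi|\le6L\sup_{Q_r(Y)}|\xi|$ for $r\le1/L$. Fix $L$ so that also $6L<L^{1+\alpha}$.

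If the lemma failed along a sequence $p_j\to2$, we could rescale the solutions at $(0,1)$. By Lemma \ref{osclemma} and \eqref{cz}, a subsequence of the gradients would converge locally uniformly to such a field $\xi$. This contradicts the strict inequality just proved.
\end{proof}

\section{Regularization}

Theorem \ref{main} is a consequence of an a priori estimate.

\begin{theorem}\label{apriori}
There are $\delta>0$ and $C$, depending on $n$ and $\alpha$, such that
$$\sup_{Q_{1/2}}|u_t|+[u_t]_{\alpha,Q_{1/2}}\le C\sup_{Q_1}|\nabla u|$$
for every regular solution in $Q_1$, provided that $|p-2|<\delta$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $Q_{4r}(X)=Q_2$ and $|u|\le1$ there. Let $u^\epsilon$, $0<\epsilon\le1$, solve
$$u^\epsilon_t=\Delta u^\epsilon+(p-2)\frac{\langle D^2u^\epsilon\nabla u^\epsilon,\nabla u^\epsilon\rangle}{|\nabla u^\epsilon|^2+\epsilon^2}$$
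in $Q_2$, with $u^\epsilon=u$ on the parabolic boundary. It is known that $u^\epsilon$ is smooth in $Q_2$, that $|u^\epsilon|\le1$, and that $u^\epsilon\to u$ uniformly; see [JS, Section 5] or [LY, Section 2].

The function $u^\epsilon(x,t)+\epsilon x_{n+1}$ is a regular solution of \eqref{eq} in $n+1$ space dimensions. By \eqref{cz} and Theorem \ref{apriori} in that dimension, the functions $u^\epsilon_t$ are bounded in $C^\alpha(Q_{1/2})$. A subsequence converges uniformly, and its limit is the classical derivative $u_t$. The continuity of $\nabla u$ follows in the same way from \eqref{cz}.
\end{proof}

In the next three sections all solutions are regular.

\section{The differentiated equation}

Put
$$\LL z=z_t-\tr(AD^2z)-\langle b,\nabla z\rangle,\qquad A=I+(p-2)\nu\otimes\nu,\qquad b=2(p-2)\frac{P_\nu D^2u\,\nu}{w}.$$
Differentiation of \eqref{eq} yields
$$\LL u_t=0,\qquad \LL u_{x_k}=0 .$$
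We have $A\ge\frac12I$, $\tr A\le n+1$, and
$$|b|\le2|p-2|\kappa,\qquad\text{where}\quad \kappa=|D\nu|=\frac{|P_\nu D^2u|}{w}.$$

\textbf{Potentials.} For a bounded measurable $f\ge0$ let $G_Qf$ be the solution of $\LL\phi=f$ in the cylinder $Q$ that vanishes on the parabolic boundary. The coefficients of $\LL$ are smooth, so $G_Qf$ is a continuous strong solution and the maximum principle applies [L, Chapter VII]. It increases with $f$ and with $Q$, and $G_{Q_r}1\le2r^2$. We shall use the maximum principle in the following form.
\begin{equation}\label{dom}
\parbox{0.8\textwidth}{Let $Q\subset Q^*$ and let $f$ vanish outside a closed set $F$. If $G_Qf\le G_{Q^*}g$ on $F\cap Q$, then the same holds in all of $Q$.}
\end{equation}

For a smooth function $\Phi$ of the gradient,
$$-\LL\,\Phi(\nabla u)=\tr\big(A\,D^2u\,D^2\Phi(\nabla u)\,D^2u\big).$$
In particular,
$$\sigma:=-\LL w\ge0,\qquad -\LL w^{5/4}\ge\tfrac18w^{-3/4}|D^2u|^2 .$$
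By the maximum principle we arrive at the fundamental inequalities
\begin{equation}\label{fund}
G_Q\sigma\le\sup_Qw,\qquad G_Q\big(w^{-3/4}|D^2u|^2\big)\le8\sup_Qw^{5/4}.
\end{equation}

The drift is measured by the scale invariant quantity
$$\DD(X,r)=\frac1r\sup G_{Q_r(X)}\kappa .$$

\begin{definition}
A cylinder $Q$ is \emph{$\eta$-good} if $|p-2|(1+\DD(X,r))\le\eta$ whenever $Q_r(X)\subset Q$.
\end{definition}

If $Q$ is $\eta$-good and $\varphi$ is smooth in $\overline Q$, then
\begin{equation}\label{cons}
G_Q\big(|\LL\varphi-(\varphi_t-\Delta\varphi)|\big)\le C(\varphi)\,|p-2|\,G_Q(1+\kappa)\le C(\varphi,Q)\,\eta .
\end{equation}
Consequently, if $\LL_jz_j=0$ in an $\eta_j$-good cylinder and $\eta_j\to0$, every locally uniform limit of the $z_j$ obeys comparison with smooth sub- and supersolutions of the Heat Equation in every subcylinder. It is therefore caloric.

\begin{lemma}\label{pot}
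Assume that $|p-2|\DD(Y,r)\le\frac1{16}$ for every $Y\in Q$.

{\rm(i)} If $f\ge0$ vanishes outside a time interval of length $mr^2$, $m\ge1$, then
$$\sup G_Qf\le Cm\,\sup_{Y\in Q}\,\sup G_{Q_r(Y)}f .$$

{\rm(ii)} For $Y\in Q$ we have $(G_{Q_r(Y)}1)(Y)\ge cr^2$.

\noindent The constants depend only on $n$.
\end{lemma}

\begin{proof}
Let $r=1$, $Y=(y,s)\in Q$, and $\psi=|x-y|^2+4|p-2|G_{Q_1(Y)}\kappa$. Then $\LL\psi\ge-C_1$ in $Q_1(Y)$, where $C_1=2(n+1)$, and $\psi(Y)\le\frac14$. Comparison in $B_1(y)\times(s-1,s]$ gives
$$(1+C_1)\,G_{Q_1(Y)}1\ge t-s+1-\psi,$$
which proves (ii).

For (i), let $S$ be the double supremum and $\tau=1/(4C_1)$. Let $M(t)$ be the supremum of $G_Qf$ up to time $t$, with $M=0$ before the initial time. In $Q\cap(B_1(y)\times(s-\tau,s])$ comparison gives
$$G_Qf\le M(s-\tau)+\big(M(s)-M(s-\tau)\big)\big(\psi+C_1(t-s+\tau)\big)+G_{Q_1(Y)}f .$$
At $Y$ the right-hand side is at most $\frac12M(s)+\frac12M(s-\tau)+S$. Taking the supremum over $s\le t$, we find $M(t)\le M(t-\tau)+2S$. Finally, $M$ vanishes before the time interval carrying $f$ and is constant after it.
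\end{proof}

\begin{lemma}\label{holder}
There are $\eta_0>0$ and $C$, depending on $n$ and $\alpha$, such that if $Q_1$ is $\eta_0$-good, then
\begin{equation}\label{h1}
[z]_{\alpha,Q_{1/2}}\le C\sup_{Q_1}|z|\qquad\text{whenever }\LL z=0\text{ in }Q_1,
\end{equation}
and
\begin{equation}\label{h2}
\sup_{Q_{1/2}}|u_t|+[u_t]_{\alpha,Q_{1/4}}\le CW(0,1).
\end{equation}
\end{lemma}

\begin{proof}
We use the scaling argument of Simon [S]. Shrinking the cylinder slightly, we may assume that $z$ is smooth in the closure. If \eqref{h1} fails, there are $\eta_j\to0$ and solutions $z_j$ with $|z_j|\le1$ for which
$$S_j=\sup_{X\ne Y}\ \min\{d_0(X),d_0(Y)\}^\alpha\,\frac{|z_j(X)-z_j(Y)|}{d(X,Y)^\alpha}\to\infty .$$
Choose $X_j,Y_j$ giving at least $S_j/2$, and let $r_j=d(X_j,Y_j)$. Then $\min\{d_0(X_j),d_0(Y_j)\}/r_j\to\infty$. The functions
$$\frac{z_j(x_j+r_jx,\,t_j+r_j^2t)-z_j(X_j)}{z_j(Y_j)-z_j(X_j)}$$
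have H\"older seminorm at most $4$ in cylinders exhausting $\mathbb R^{n+1}$. A subsequence converges to a nonconstant entire caloric function of sublinear growth, which is impossible.

For \eqref{h2}, let $W(0,1)=1$ and $S=\sup_{Q_1}d_0^2|u_t|$. With $h=d_0(X)$, estimate \eqref{h1} gives $[u_t]_{\alpha,Q_{h/4}(X)}\le CSh^{-2-\alpha}$. Compare $u_t(X)$ with its average over a time interval of length $(\theta h)^2$, where $\theta<\frac14$. By Lemma \ref{osclemma},
$$h^2|u_t(X)|\le C\theta^{-2}+CS\theta^\alpha .$$
A small $\theta$ yields $S\le C$. One more application of \eqref{h1} finishes the proof.
\end{proof}

\section{Estimate of the second derivatives}

We shall bound the potential of $|D^2u|\kappa$. This is not contained in \eqref{fund}, because $\sigma$ is comparable with $w\kappa^2$, and $w\kappa$ is much smaller than $|D^2u|$ where $u$ is almost one-dimensional. It is convenient to work with sequences.

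\begin{definition}
A sequence of regular solutions $u_j$ in $Q_{R_j}$, $R_j\to\infty$, with exponents $p_j$ and with $W_j(0,1)=1$, is \emph{admissible} if for every fixed $R$:

{\rm(a)} $Q_R$ is $\eta_j$-good for $u_j$, with $\eta_j\to0$;

{\rm(b)} for large $j$, every $(X,r)$ with $X\in Q_R$ and $r\le R$ is a doubling pair.
\end{definition}

Admissibility is preserved if we pass to a subsequence, or rescale $u_j$ at $(X_j,r_j)$ with $X_j$ and $r_j$ bounded. By (b), for $X$ and $\lambda r$ in bounded sets and for large $j$,
\begin{equation}\label{growth}
W_j(X,\lambda r)\le(L\lambda)^{1+\alpha}W_j(X,r),\qquad\lambda\ge1 .
\end{equation}

\begin{lemma}\label{limit}
An admissible sequence has a subsequence for which
$$\nabla u_j\to\xi(x)=\xi_0+Mx,\qquad\partial_tu_j\to\tr M$$
locally uniformly. Here $M$ is a symmetric matrix and $\sup_{B_1}|\xi|=1$. On compact subsets of $\{\xi\neq0\}$ all derivatives converge.
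\end{lemma}

\begin{proof}
By \eqref{growth} and Lemma \ref{holder} we may assume that $\nabla u_j$ and $\partial_tu_j$ converge locally uniformly. The limit of the gradients is caloric and is $O(R^{1+\alpha})$ in $Q_R$. Hence it is affine in $x$ and independent of $t$. It is a gradient, so $M$ is symmetric. Locally in $\{\xi\ne0\}$ the coefficients $A$ are uniformly H\"older continuous, and the Schauder estimates give smooth convergence. By the equation, $\partial_tu_j\to\tr M$ in this set, which is dense.
\end{proof}

\begin{prop}\label{key}
For every admissible sequence,
$$\limsup_{j\to\infty}\ \sup G_{Q_1}\big(|D^2u_j|\,\kappa_j\big)<\infty .$$
\end{prop}

The proof occupies the rest of this section. We may assume that the sequence converges as in Lemma \ref{limit}. We mostly omit the index $j$. All assertions are meant for large $j$, and the constants may depend on the sequence but not on $j$.

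\medskip
\textbf{A pointwise bound.} Call $(X,r)$ \emph{nonflat} if $W(X,r)\ge2w(X)$. For $X\in Q_1$ and $r\le1$,
\begin{equation}\label{reverse}
(X,r)\text{ nonflat}\quad\Longrightarrow\quad W(X,4r)\ge2W(X,r).
\end{equation}
Otherwise we rescale at the offending pairs and apply Lemma \ref{limit}. The function $g(R)=\max_{\overline B_R}|\xi|$ is convex, with $g(0)\le\frac12$ and $g(1)=1$. Hence $g(4)\ge\frac52$, a contradiction.

In analogy with the numbers of Jones [J], let
$$\beta(X,r)=\frac1{W(X,r)}\,\min_{|e|=1}\ \sup_{Q_r(X)}|P_e\nabla u|\ \in[0,1].$$
From now on we use only the radii $4^{-i}$, $i\ge0$. Let $X\in Q_1$. If $(X,1)$ is not nonflat, then $w(X)\ge c$ by \eqref{growth}, and $|D^2u|\kappa\le C$ at $X$ by Lemma \ref{limit}. Otherwise let $\rho=\rho(X)$ be the smallest radius for which $(X,\rho)$ is nonflat. By \eqref{growth},
\begin{equation}\label{rho}
2w(X)\le W(X,\rho)\le Cw(X).
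\end{equation}
We claim that
\begin{equation}\label{local}
|D^2u(X)|\ge c\,\frac{w(X)}\rho,\qquad\kappa(X)\le C\,\frac{\beta(X,\rho)}\rho .
\end{equation}
If not, rescale at pairs $(X_j,\rho_j)$ for which the constants degenerate. By \eqref{rho}, the limit in Lemma \ref{limit} has $\xi_0\ne0$ and $M\neq0$. The convergence is smooth near the origin, which gives the first inequality. Let $e$ realize $\beta=\beta(0,1)$. Since $\LL(P_e\nabla u)=0$ and the coefficients are uniformly smooth near the origin, $|P_eD^2u(0)|\le C\beta$. Also $|P_e\nu(0)|\le C\beta$. Now \eqref{proj} gives $|P_\nu D^2u(0)|\le C\beta$, which is the second inequality. Thus the constants do not degenerate, and \eqref{local} holds.

Among the radii $\rho,4\rho,\dots,1$ choose $r=r_X$ so that $r^{-1/2}\beta(X,r)$ is maximal. Write $\beta_X=\beta(X,r_X)$ and $W_X=W(X,r_X)$. The pair $(X,r_X)$ is nonflat, and
\begin{equation}\label{active}
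\beta(X,4^ir_X)\le2^i\beta_X\qquad\text{if }i\ge0\text{ and }4^ir_X\le1 .
\end{equation}
By \eqref{growth} and \eqref{rho}, $W_X\le C(r_X/\rho)^2w(X)$. Hence
$$\beta(X,\rho)\le(\rho/r_X)^{1/2}\beta_X\le C\big(w(X)/W_X\big)^{1/4}\beta_X ,$$
and \eqref{local} gives
\begin{equation}\label{pointwise}
|D^2u|\,\kappa\le C\beta_XW_X^{-1/4}\,w^{-3/4}|D^2u|^2\qquad\text{at }X.
\end{equation}
The points with $\beta_X=0$ can thus be ignored.

\medskip
\textbf{A gap in the gradient.} The next lemma says that a definite part of $\sigma$ lies where $w$ is not too small.

\begin{lemma}\label{gap}
There is $K\ge1$ such that the following holds for $j\ge K$. If $X\in Q_1$, $r_X\le1/K$ and $\beta_X>0$, and if
$$E_X=Q_{Kr_X}(X)\cap\{w\ge\beta_XW_X/K\},$$
then
$$G_{Q_{Kr_X}(X)}(\sigma\one_{E_X})\ge W_X/K\qquad\text{on }\overline{Q_{r_X}(X)}.$$
\end{lemma}

\begin{proof}
Suppose that this fails along a subsequence, with $K_j\to\infty$ and points $X_j$. Rescale at $(X_j,r_{X_j})$ and write $\beta_j=\beta_{X_j}$. We may assume that $\beta_j$ converges and that $\nabla u_j\to\xi=\xi_0+Mx$. Nonflatness gives $M\neq0$. We claim that there is a cylinder $Q'=Q_s((y,-3))$, $s\le1$, such that
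\begin{equation}\label{claim}
|\xi|\text{ is not caloric in }Q',\qquad\text{and}\qquad w_j\ge c\beta_j\text{ in }Q'.
\end{equation}

If $\lim\beta_j>0$, the values of $\xi$ do not lie on a line through the origin. As $\xi$ is affine, $\xi/|\xi|$ is not constant in any open set. So there is a point $y$ at which $\xi\neq0$ and
$$\Delta|\xi|=|\xi|\,\big|D(\xi/|\xi|)\big|^2>0 .$$
This gives \eqref{claim}.

Suppose that $\beta_j\to0$. Let $e_j^i$ realize $\beta(0,4^i)$ for $u_j$, and put $e_j=e_j^0$. We may assume that $e_j\to e$. Then $\xi=\ell(x)e$, where $\ell$ is affine and nonconstant. Consider
$$\zeta_j=\beta_j^{-1}P_{e_j}\nabla u_j,\qquad\LL_j\zeta_j=0 .$$
Since $r_{X_j}\to0$, inequality \eqref{active} is available for each fixed $i$ and large $j$. At a point of $\overline{Q}_{4^i}$ where $w_j$ is maximal, \eqref{active} and \eqref{growth} show that
$$|P_{e_j^i}\nu|+|P_{e_j^{i+1}}\nu|\le C2^i\beta_j .$$
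By \eqref{proj} and summation, $\|P_{e_j^i}-P_{e_j}\|\le C2^i\beta_j$. Therefore
$$\limsup_{j\to\infty}\ \sup_{Q_{4^i}}|\zeta_j|\le C2^i\sup_{B_{4^i}}|\xi|\le C(4^i)^{3/2},$$
with $C$ independent of $i$. By Lemma \ref{holder}, a subsequence of $\zeta_j$ converges locally uniformly to an entire caloric field $\zeta$. Its growth is subquadratic, so $\zeta=\zeta(x)$ is affine.

The field $\zeta$ cannot vanish identically on the hyperplane $\{\ell=0\}$. Otherwise $\zeta=\ell m$ for a constant vector $m$. With $\ell_j=\langle\nabla u_j,e_j\rangle$ we would have
$$\nabla u_j=\ell_j(e_j+\beta_jm)+\beta_j(\zeta_j-\ell_jm)=\ell_j(e_j+\beta_jm)+o(\beta_j)\qquad\text{in }Q_1,$$
contrary to the minimality of $\beta_j$. Choose $y$ with $\ell(y)=0$ and $\zeta(y)\ne0$. The function $|\xi|=|\ell|$ is not harmonic near $y$, and $w_j\ge\beta_j|\zeta_j|$. This proves \eqref{claim}.

Now $w_j+G_{Q'}\sigma_j$ is a uniformly bounded solution of $\LL_jz=0$ in $Q'$. A subsequence converges locally uniformly to a caloric function, which differs from $|\xi|$ by \eqref{claim}. Hence $G_{Q'}\sigma_j\ge c_1>0$ on some ball $B\times\{t_0\}\subset Q'$. Note that $t_0<-2$.

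Fix $R>|y|+2$. Let $\varphi$ solve the Heat Equation in $B_R\times(t_0,R^2)$ with zero lateral values. As initial values take a nonzero function in $C_0^\infty(B)$ with values in $[0,c_1]$. By comparison and \eqref{cons},
$$G_{Q_R}(\sigma_j\one_{Q'})\ge\varphi-o(1)\ge c_2>0\qquad\text{on }\overline Q_1 .$$
For large $j$ we have $Q_R\subset Q_{K_j}$ and $c_2>1/K_j$, and by \eqref{claim} the rescaled set $E_{X_j}$ contains $Q'$. This is a contradiction.
\end{proof}

\textbf{Summation.} For each radius $r\le1/K$ and each integer $m\ge0$, select a maximal $r$-separated subset of
$$\{X\in Q_1:\ r_X=r,\ \ 2^{-m-1}<\beta_X\le2^{-m}\}.$$
Let $\mathcal F$ be the collection of all selected points, and put
$$f_X=W_X^{-1/4}\,w^{-3/4}|D^2u|^2\,\one_{Q_{r_X}(X)},\qquad X\in\mathcal F.$$
By \eqref{growth}, $W(X,r)$ and $W(X',r)$ are comparable when $d(X,X')<r$, and $W_X\ge c$ when $r_X>1/K$. Thus \eqref{pointwise} implies
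\begin{equation}\label{split}
|D^2u|\,\kappa\le C+Cw^{-3/4}|D^2u|^2+C\sum_{X\in\mathcal F}\beta_Xf_X\qquad\text{in }Q_1 .
\end{equation}
The first two terms have bounded potentials, by \eqref{fund}.

If $Q_{r_X}(Y)$ meets $Q_{r_X}(X)$, then \eqref{fund} and \eqref{growth} give $G_{Q_{r_X}(Y)}f_X\le CW_X$. Otherwise this potential vanishes. By Lemma \ref{pot}(i), $G_{Q_1}f_X\le CW_X$. Since $Q_{Kr_X}(X)\subset Q_2$, Lemma \ref{gap} and \eqref{dom} now yield
\begin{equation}\label{compare}
G_{Q_1}f_X\le C\,G_{Q_2}(\sigma\one_{E_X})\qquad\text{in }Q_1 .
\end{equation}

It remains to show that
\begin{equation}\label{overlap}
\sum_{X\in\mathcal F}\beta_X\one_{E_X}\le C .
\end{equation}
Fix $Y$. Among the points $X\in\mathcal F$ with $Y\in E_X$, let $X_0$ have the smallest radius $r_0=r_{X_0}$. It exists, because for a fixed regular solution the nonflat radii are bounded below. If $Y\in E_X$, then $d(X,X_0)\le2Kr_X$. By \eqref{growth} and repeated use of \eqref{reverse},
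$$w(Y)\le CW(X_0,r_0)\le C\Big(\frac{r_0}{r_X}\Big)^{1/2}W(X_0,r_X)\le C\Big(\frac{r_0}{r_X}\Big)^{1/2}W_X .$$
By the definition of $E_X$, this forces $\beta_X\le C(r_0/r_X)^{1/2}$. For given $r$ and $m$, a bounded number of the sets $E_X$ contain $Y$. Summing a geometric series in $m$, and then another over the radii $r\ge r_0$, we obtain \eqref{overlap}.

From \eqref{split}--\eqref{overlap} and \eqref{fund},
$$G_{Q_1}(|D^2u|\kappa)\le C+C\,G_{Q_2}\sigma\le C+CW(0,2)\le C .$$
This proves Proposition \ref{key}. \qed

\section{Estimate of the time derivative}

In Proposition \ref{key} goodness was an assumption. We now show that it follows from doubling, by examining the first scale at which it could be lost.

\begin{prop}\label{good}
There are $\delta,s>0$, depending on $n$ and $\alpha$, with the following property. If $0<|p-2|<\delta$, $u$ is regular in $Q_L$, and $(0,1)$ is a doubling pair, then $Q_s$ is $2|p-2|^{1/2}$-good.
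\end{prop}

\begin{proof}
If not, there are $p_j\to2$ and solutions $u_j$ such that, with $D_j=|p_j-2|^{-1/2}$,
$$s_j=\inf\Big\{\frac r{d_0(Y)}:\ Y\in Q_1,\ r\le d_0(Y),\ \DD_j(Y,r)>D_j\Big\}\to0 .$$
Here $s_j>0$, because $\DD_j(Y,r)\le2r\sup\kappa_j$. Choose $(Y_j,r_j)$ with $\DD_j(Y_j,r_j)>D_j$ and $r_j\le2s_jd_0(Y_j)$, and rescale at this pair. By the definition of $s_j$, the new solutions satisfy
\begin{equation}\label{first}
\sup G_{Q_1}\kappa_j>D_j,\qquad\DD_j(Y,r)\le D_j\quad\text{for }Y\in Q_{1/(4s_j)},\ r\le\tfrac18 .
\end{equation}
Lemma \ref{pot}(i) with $r=\frac18$ shows that $\DD_j\le C(R)D_j$ for all cylinders in $Q_R$, when $j$ is large. So $Q_R$ is $C(R)|p_j-2|^{1/2}$-good. In view of Lemma \ref{doubling}, the sequence is admissible. Let $\xi=\xi_0+Mx$ be the limit from Lemma \ref{limit}. Its zero set is empty or a proper affine subspace.

\medskip
\textbf{The zero set is a hyperplane.} Then the symmetric matrix $M$ has rank one, so $\tr M\neq0$. Since $\partial_tu_j\to\tr M$ uniformly in $Q_1$, the equation gives $|D^2u_j|\ge c>0$ there. By Proposition \ref{key}, $G_{Q_1}\kappa_j$ stays bounded. This contradicts \eqref{first}.

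\medskip
\textbf{The zero set is smaller.} If it does not meet $\overline B_1$, then $\kappa_j$ stays bounded in $Q_1$, again contradicting \eqref{first}. Otherwise it lies in an affine subspace $Z$ of codimension two that meets $\overline B_1$. Let $N_\theta=\{\operatorname{dist}(x,Z)<\theta\}$, where $\theta\le\frac18$. For large $j$ we have $\kappa_j\le C(\theta)$ in $Q_1\setminus N_\theta$.

Cover $Q_1\cap N_\theta$ by cylinders $Q_\theta(X_i)$ with $\theta$-separated centres in that set. By \eqref{first} and Lemma \ref{pot},
$$G_{Q_1}(\kappa_j\one_{Q_\theta(X_i)})\le CD_j\theta,\qquad\text{while}\qquad G_{Q_2}\one_{Q_{2\theta}(X_i)}\ge c\theta^2\ \text{ on }\overline{Q_\theta(X_i)}.$$
Using \eqref{dom} and summing, we find
$$G_{Q_1}(\kappa_j\one_{N_\theta})\le CD_j\theta^{-1}G_{Q_2}\one_{N_{3\theta}} .$$
The function
$$\varphi=\log\frac{25}{\operatorname{dist}(x,Z)^2+\theta^2}$$
is positive in $Q_2$ and satisfies $-\Delta\varphi\ge\frac1{25}\theta^{-2}\one_{N_{3\theta}}$. By \eqref{cons}, $G_{Q_2}\one_{N_{3\theta}}\le C\theta^2\log\frac1\theta+o(1)$ as $j\to\infty$. Altogether,
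$$\sup G_{Q_1}\kappa_j\le C(\theta)+D_j\Big(C\theta\log\frac1\theta+o(1)\Big).$$
For a small $\theta$ and large $j$ this contradicts \eqref{first}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
The case $p=2$ is classical. Let $p\neq2$ and $W(0,1)=1$. Take $\delta$ as in Proposition \ref{good}, so small that $2\delta^{1/2}\le\eta_0$.

For $X\in Q_{1/2}$ let $R_X$ be the largest of the radii $\frac12L^{-i}$, $i\ge1$, for which $(X,R_X)$ is a doubling pair. It exists, since $w(X)>0$. Doubling fails at all the preceding radii, and therefore
$$W(X,R_X)\le CR_X^{1+\alpha}.$$
By Proposition \ref{good}, the cylinder $Q_{sR_X}(X)$ is $\eta_0$-good. The scaled form of \eqref{h2} gives
$$|u_t(X)|\le CR_X^\alpha,\qquad[u_t]_{\alpha,Q_{sR_X/4}(X)}\le C .$$
In particular, $u_t$ is bounded. Let $X,Y\in Q_{1/2}$ with $R_Y\le R_X$. If $d(X,Y)<sR_X/4$, the second estimate applies. Otherwise
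$$|u_t(X)-u_t(Y)|\le CR_X^\alpha\le Cd(X,Y)^\alpha .\qedhere$$
\end{proof}

\section{The case $1<p<2$}\label{last}

We turn to Theorem \ref{second}. Now $p\in(1,2)$ is fixed, and $u$ is any viscosity solution in $Q_4$ with $|u|\le1$. The theorems of Jin and Silvestre [JS] and of Lee and Yun [LY, Theorem 1.1] state that
\begin{equation}\label{known}
\sup_{Q_2}|\nabla u|+[\nabla u]_{\alpha_0,Q_2}+\|u_t\|_{L^\infty(Q_2)}\le C,
\end{equation}
where $\alpha_0>0$ and $C$ depend only on $n$ and $p$. We claim that
\begin{equation}\label{linear}
W(X,\rho)\le C\rho\qquad\text{if }X\in Q_1,\ \rho\le1,\ W(X,\rho)\ge2w(X).
\end{equation}

If not, take $u_j,X_j,\rho_j$ for which the ratio tends to infinity. Let $m_j$ be the maximum of $W_j(X_j,r)/r$ over $\rho_j\le r\le1$, attained at $r_j$. Then $m_j\to\infty$ and $r_j\to0$. After rescaling at $(X_j,r_j)$ we have
$$w_j(0)\le\tfrac12,\qquad W_j(0,1)=1,\qquad W_j(0,R)\le R\ \ (1\le R\le1/r_j),\qquad|\partial_tu_j|\le C/m_j .$$
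By \eqref{known}, a subsequence converges locally uniformly, together with the gradients, to a stationary viscosity solution $h$ in $\mathbb R^n$. It is $p$-harmonic by [JLM]. Its gradient is nonconstant and has at most linear growth. This contradicts the assumption and proves \eqref{linear}.

At a critical point $X\in Q_1$, inequality \eqref{linear} holds for all $\rho\le1$. If $w(X)>0$, let $\rho\le1$ be the largest radius with $W(X,\rho)\le2w(X)$. Then $w(X)\le C\rho$, by \eqref{linear} if $\rho<1$ and by \eqref{known} if $\rho=1$. Lemma \ref{osclemma} and the scaled form of \eqref{known} show that $w\ge w(X)/2$ in $Q_{c\rho}(X)$, and that the coefficients of the equation satisfy a scale invariant H\"older bound there. By the Schauder estimates,
$$|D^2u(X)|\le Cw(X)/\rho\le C .$$
Thus, at every point of $Q_1$,
$$\limsup_{y\to x}\frac{|\nabla u(y,t)-\nabla u(x,t)|}{|y-x|}\le C .$$
It follows that $\nabla u$ is Lipschitz continuous in $x$, uniformly in $t$.

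Finally, let $n=3$ and $\frac43\le p<2$. By [BDN, Theorem 1.2], a $p$-harmonic function $h$ is then of class $C^2$, its Hessian vanishes at its critical points, and
$$R\sup_{B_R}|D^2h|\le C\sup_{B_{2R}}|\nabla h| .$$
Suppose that $h$ is entire and not affine, with $|\nabla h|\le C(1+|x|)$. The last estimate shows that $D^2h$ is bounded and that $\sup_{B_R}|\nabla h|\ge cR$ for large $R$. Along a sequence $R\to\infty$, the functions $R^{-2}h(Rx)$ converge in $C^1_{\rm loc}$ to a $p$-harmonic function $h_\infty$ with
$$cr\le\sup_{B_r}|\nabla h_\infty|\le Cr\qquad\text{for all }r>0 .$$
So the origin is a critical point at which the Hessian does not vanish, which is impossible. Theorem \ref{second} is proved. \qed

\end{document}
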